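\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cb}{\underline{c}}
\newcommand{\Cb}{\underline{C}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\tb}{\underline{t}}
\newcommand{\chib}{\underline{\chi}}
\newcommand{\hch}{\hat\chi}
\newcommand{\hchb}{\hat{\underline{\chi}}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Quasi-local Angular Momentum with Arbitrary Linear Momentum]{Quasi-local Angular Momentum and Center-of-Mass at Null Infinity with Arbitrary Linear Momentum}
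\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Wang and Yau evaluated the Chen-Wang-Yau quasi-local angular momentum and center-of-mass at null infinity in a Bondi frame with zero linear momentum. We evaluate these limits for every timelike Bondi energy-momentum, along cross sections of any admissible asymptotic shape, and without peeling. We also prove that the optimal isometric embeddings exist as exact solutions. When the linear momentum is nonzero, the limit contains new terms quadratic in the mass aspect, and it is not Lorentz covariant. On every cut the limiting angular momentum depends on the shape of the spheres, and it can be nonzero even in the Schwarzschild spacetime.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The Bondi-Sachs four-vector measures the energy and linear momentum of an isolated system at a given retarded time. One way to obtain an angular momentum and a center-of-mass at the same time is to evaluate the quasi-local quantities of Chen-Wang-Yau \cite{CWY} on large spheres and let the spheres tend to null infinity. This paper determines what that procedure gives when the system is not at rest or the spheres are not round.

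Let $\sigma$ be the round metric on the unit sphere, $x:S^2\to\R^3$ the inclusion, and $\ell=(1,x)\in\R^{3,1}$. The operators $\na,\Delta,\dv$, contractions, and unmarked integrals refer to $\sigma$. Consider a vacuum metric in Bondi-Sachs coordinates,
\[
-UV\,du^2-2U\,du\,dr+r^2h_{AB}(dx^A+W^Adu)(dx^B+W^Bdu),\qquad \det h=\det\sigma .
\]
On the null hypersurface $\mathcal C=\{u=u_0\}$ we assume only that, for some $0<\delta\le1$,
\begin{equation}\label{weak}
\begin{aligned}
h&=\sigma+\frac Cr+O(r^{-1-\delta}),& U&=1+O(r^{-2}),\\
V&=1-\frac{2m}r+O(r^{-1-\delta}),& W^A&=\frac{\na_BC^{AB}}{2r^2}+O(r^{-2-\delta}),
\end{aligned}
\end{equation}
where the errors keep their size under $r\pl_r$ and $\na$. Here $C$ is the shear and $m$ is the mass aspect. Logarithmic terms as in \cite{CMS} are allowed. By the \emph{full expansion} we mean the power series expansion of \cite[Section 2.1]{KWY}. In it the $r^{-3}$ coefficient of $W^A$ is $\frac23N-\frac1{16}\na|C|^2-\frac12C\dv C$, where $N$ is the angular momentum aspect. The Bondi energy-momentum and mass are
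\[
P=(e,p)=\frac1{4\pi}\int m\,\ell,\qquad M=\sqrt{e^2-|p|^2}.
\]
We assume that $P$ is future timelike.

Put $\D\psi=\na^2\psi-\frac12(\Delta\psi)\sigma$ and $\{\psi,\psi'\}=\epsilon^{AB}\na_A\psi\na_B\psi'$. Let $\psi_{\ge2}$ be the part of $\psi$ in spherical harmonics of degree at least two. The shear decomposes as
\[
C=\D c+\Cb,\qquad \Cb_{AB}=\tfrac12(\epsilon_{AD}\na^D\na_B+\epsilon_{BD}\na^D\na_A)\cb,\qquad c=c_{\ge2},\quad \cb=\cb_{\ge2}.
\]
A Lorentz Killing field $K(X)=\Lambda X$ corresponds to a conformal Killing field $Y$ of $S^2$ through $\Lambda\ell=\pl_Y\ell-\frac12(\dv Y)\ell$. For example, the boost $K_i=X^i\pl_0+X^0\pl_i$ corresponds to $\na x^i$. We write
\[
Y[\psi]=Y(\psi)-\tfrac12\psi\dv Y .
\]
Under the full expansion, the Dray-Streubel charge \cite{DS} of $Y$ is
\begin{equation}\label{DS}
Q(Y)=\frac1{8\pi}\int Y\cdot\Big(N-\frac14C\dv C-\frac1{16}\na|C|^2\Big).
\end{equation}
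Lemma \ref{charge} defines $Q(Y)$ under \eqref{weak} alone.

\subsection{}
The Chen-Wang-Yau quantity $E(K)$ of a surface is computed from an isometric embedding $X$ into $\R^{3,1}$ and an observer $T$ that solve the optimal isometric embedding equation of Wang-Yau \cite{WY}; see Section \ref{CWYsec}. Rotations fixing $T$ give the angular momentum, and boosts of $T$ give the center-of-mass integral. Assuming the full expansion and $p=0$, Keller, Wang and Yau \cite[Theorem 1]{KWY} found the limits along the level sets of $r$. For a rotation $Y$, and for $K_i$, they are
\begin{align}
J_{\rm KWY}(Y)&=Q(Y)+\frac1{8\pi}\int m\,Y(c),\label{JKWY}\\
e\,C^i_{\rm KWY}&=Q(\na x^i)+\frac1{8\pi}\int\Big(m\,(\na x^i)[c]+2m\{x^i,\cb\}-\frac14x^i|\dv\Cb|^2\Big).\label{CKWY}
\end{align}
Their embeddings are the formal power series solutions of Chen-Wang-Yau \cite{CWYnull}. The latter paper constructs such series for nonzero $p$ as well, and evaluates the limit of the energy-momentum.

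Later work takes \eqref{JKWY} and \eqref{CKWY} as definitions in every Bondi frame. The resulting quantities have supertranslation invariant total flux \cite{CKWWY,CWWY}, also in double null gauge \cite{CWWYdn}, and \eqref{JKWY} depends continuously on the cut \cite{CPWWWY}. To our knowledge the quasi-local limit itself has not been evaluated for $p\ne0$. One would like it to exist for every timelike $P$, and to depend only on the cut. We prove that it exists. We also prove that it never depends only on the cut.

\subsection{}
We consider cross sections $\Sigma_s=\{r=R_s(x)\}$ of $\mathcal C$ such that $R_s/s\to\omega>0$ in $C^\infty$ as $s\to\infty$. We call $\omega$ the \emph{shape} of the family. For families, $O(\cdot)$ and $o(\cdot)$ refer to every $C^l$ norm on $S^2$.

\begin{definition}
An \emph{optimal family} is a family of solutions $(X_s,T_s)$ of the optimal isometric embedding equation on $\Sigma_s$, for large $s$, with $X_s=R_s\ell+O(1)$ and $T_s$ bounded. It is \emph{normalized} if $\la X_s,\ell\ra$ has no harmonics of degree $0$ or $1$.
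\end{definition}

Thus the origin of the reference spacetime is near the vertex of the light cone that approximates $X_s$. A unique bounded translation normalizes any optimal family. Our first result removes the assumption $p=0$.

\begin{theorem}\label{thmA}
Let $\Sigma_r$ be the level sets of $r$. Put $v=p/e$ and $\xi=v\cdot x$, and define $n$ and $y$ by
\[
\Delta n=m-e,\qquad y=2(\Delta+2)^{-1}m_{\ge2}-2(\xi n)_{\ge2},\qquad y=y_{\ge2}.
\]
Optimal families exist, and each of them has $T_r\to P/M$. For every normalized optimal family and every Lorentz Killing field $K$,
\begin{multline}\label{mainA}
\lim_{r\to\infty}E(K)=Q(Y)+\frac1{8\pi}\int m\,Y[c-2y]\\
+\frac1{16\pi}\int\dv Y\Big((1-\xi)^2m^2-\frac18|\Cb+2\D y|^2\Big).
\end{multline}
In particular, if $Y$ is a rotation of $(S^2,\sigma)$, then
\begin{equation}\label{rotA}
\lim_{r\to\infty}E(K)=J_{\rm KWY}(Y)+\frac1{2\pi}\int m\,Y\big((\xi n)_{\ge2}\big).
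\end{equation}
\end{theorem}

The hypothesis on $P$ cannot be relaxed to allow null or spacelike vectors, since no optimal family exists in those cases (Section \ref{limeq}).

By Theorem \ref{thmA} the center-of-mass integral is finite for every $p$. In \cite{KWY} the origin is placed at the center of the sphere instead of the vertex of the cone. The next result covers that choice, and it reduces to \eqref{CKWY} when $p=0$.

\begin{theorem}\label{thmB}
In Theorem \ref{thmA}, assume the full expansion. After a Lorentz transformation of the form $I+O(r^{-1})$, the embeddings $X_r-r\pl_0$ have bounded time component, and their spatial components agree with those of \cite[Section 4]{KWY} up to $o(1)$. For these embeddings
\[
E(K_i)=r\,p^i+e\,C^i_{\rm KWY}+\frac1{8\pi}\int\Big(x^i(\Gamma^2-\xi^2m^2)-\Gamma\{x^i,\cb\}\Big)+o(1),
\]
where $\Gamma=e(1+|v|^2)+\xi(m+2e)+2\na\xi\cdot\na n$.
\end{theorem}

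For general shapes it is simplest to use a \emph{rest frame}, that is, a Bondi frame with $p=0$. A boost always provides one. In a rest frame put $\nu=1/\omega$. We call $\omega$ \emph{admissible} if $\omega^2\sigma$ has positive curvature and $\na^2\nu+\nu\sigma>0$. The first condition makes the mean curvature vector of $\Sigma_s$ spacelike. The second says that the surface $\omega x\subset\R^3$ has positive curvature, which is the convexity required in \cite{WY}.

\begin{theorem}\label{thmC}
In a rest frame, let $\omega=1/\nu$ be admissible and let $(\Delta+2)\mu=2m$. The equation
\begin{equation}\label{second}
\dv\Big(\big((\Delta\nu+\nu)\sigma-\na^2\nu\big)\na y\Big)=2m\nu-\mu(\Delta+2)\nu+\tfrac12\Cb\cdot\D\nu
\end{equation}
has a solution $y$, unique up to a constant. Optimal families exist, each of them has $T_s\to P/M$, and each normalized one satisfies
\begin{multline}\label{mainC}
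\lim_{s\to\infty}E(K)=Q(Y)+\frac1{8\pi}\int m\,Y[c-2y_{\ge2}]\\
+\frac1{8\pi}\int\frac{Y[\nu]}{\nu}\Big(\frac18|\Cb+2\D y|^2-\big(\mu+\tfrac12\Delta y\big)^2\Big).
\end{multline}
If $Y$ is a rotation, this limit $J_\nu(Y)$ is the same for all optimal families of shape $\omega$, normalized or not.
\end{theorem}

The quantity $J_\nu$ is the limit of the Chen-Wang-Yau angular momentum. The shapes $\nu=1-\beta\cdot x$ with $|\beta|<1$ are those of the level sets of $r$ in the various Bondi frames.

\begin{theorem}\label{thmD}
\textup{(a)} The limit is not Lorentz covariant. There is a Robinson-Trautman cut on which $J_{\rm KWY}$ vanishes in every Bondi frame, while $J_{1-\beta\cdot x}\neq0$ for arbitrarily small $\beta$.

\textup{(b)} On every cut with $P$ future timelike, the map $\nu\mapsto J_\nu$ is nonconstant in every $C^\infty$ neighborhood of $\nu=1$. In particular, $J_\nu\ne0$ for some admissible shapes on a light cone of the Schwarzschild spacetime.
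\end{theorem}

Theorem \ref{thmD} does not affect the results of \cite{CKWWY,CWWY,CWWYdn,CPWWWY} about \eqref{JKWY}. It shows that for $p\neq0$ that expression differs in general from the quasi-local limit along the level sets of $r$. Our results concern solutions close to a light cone; we do not claim that these minimize the Wang-Yau energy globally.

The proofs rest on an exact null-frame expression for $E(K)$, Proposition \ref{exact}. With it, the limit can be read off from the first correction to the embedding. The function $f$ in that expression is the canonical gauge of \cite{WY}, and light-cone references were used for the energy by Lau \cite{Lau}. The existence proof follows the implicit function approach of Miao-Tam-Xie \cite{MTX} and uses their theorem on the Weyl problem. Our linearization has a larger kernel than theirs, and we handle it by varying the observer, as is done order by order in \cite{CWYnull}. That logarithmic terms drop out of $Q(Y)$ is known; see for instance \cite{BC}.

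Section 2 contains the exact formula. Sections 3 and 4 expand the physical and reference data, and Section 5 solves the optimal isometric embedding equation. Theorems \ref{thmA} and \ref{thmC} are proved in Section 6, Theorem \ref{thmB} in Section 7, and Theorem \ref{thmD} in Section 8. The appendix collects identities on $S^2$.

\section{Preliminaries}

\subsection{Null frames}
Let $\Sigma$ be a spacelike sphere with metric $g$, area form $dA$, and Gauss curvature $\KK$. Let $L,\Lb$ be the outgoing and incoming future null normals, with $\la L,\Lb\ra=-2$. Put
\[
\chi_{AB}=\la D_AL,\pl_B\ra,\qquad \chib_{AB}=\la D_A\Lb,\pl_B\ra,\qquad \zeta_A=\tfrac12\la D_AL,\Lb\ra .
\]
The second fundamental form is $\frac12(\chi\Lb+\chib L)$, and hats denote traceless parts. All our surfaces have $\tr\chi>0$. \emph{We always scale $L$ so that $\tr\chi=2$}, and we write $\tr\chib=-2k$. The mean curvature vector and the connection form in the mean curvature gauge then satisfy
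\begin{equation}\label{Hform}
H=\Lb-kL,\qquad |H|^2=4k,\qquad \alpha_H=\zeta-\tfrac12d\log k .
\end{equation}
We set $\zeta'=\zeta-\dv_g\hch$. The data of a surface in $\R^{3,1}$ carry the subscript $0$. For such a surface the Gauss and Codazzi equations read
\begin{equation}\label{GC}
\KK=k_0+\tfrac12\la\hch_0,\hchb_0\ra_g,\qquad \zeta_0'=\hch_0\zeta_0 .
\end{equation}

\subsection{The Chen-Wang-Yau quantities}\label{CWYsec}
Let $X:\Sigma\to\R^{3,1}$ be an isometric embedding with $k,k_0>0$, let $T$ be a future unit timelike vector, and put $\tau=-\la X,T\ra$. Following \cite{CWY}, with the signs of \cite{KWY}, define
\begin{gather*}
\rho=\frac{\sqrt{|H_0|^2(1+|d\tau|_g^2)+(\Delta_g\tau)^2}-\sqrt{|H|^2(1+|d\tau|_g^2)+(\Delta_g\tau)^2}}{1+|d\tau|_g^2},\\
j=\rho\,d\tau-d\sinh^{-1}\Big(\frac{\rho\,\Delta_g\tau}{|H_0||H|}\Big)-\alpha_{H_0}+\alpha_H .
\end{gather*}
The optimal isometric embedding equation is $\dv_gj=0$. For a Killing field $K$ of $\R^{3,1}$,
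\[
E(K)=-\frac1{8\pi}\int_\Sigma\big(\la K,T\ra\rho+j(K^\top)\big)\,dA .
\]
This is linear in $K$. Hence the limits in our theorems also hold for convergent families of Lorentz Killing fields, such as the rotations and boosts adapted to $T_s$.

\begin{proposition}\label{exact}
Put $t=-\la T,L_0\ra$ and $\tb=-\la T,\Lb_0\ra$, and let $f$ be the unique solution of
\begin{equation}\label{deff}
k_0-\ee^fk=(1-\ee^{-f})\,\tb/t .
\end{equation}
Then
\begin{equation}\label{rhoj}
\rho=2(1-\ee^{-f})/t,\qquad j=\rho\,d\tau+df+\zeta-\zeta_0 .
\end{equation}
If $K=K^\top+aL_0+b\Lb_0$ along $X$, then
\begin{equation}\label{Eexact}
\begin{aligned}
8\pi E(K)=\int_\Sigma\Big\{&2b\Big(\KK-k-\tfrac12\la\hch,\hchb_0\ra_g+f(k_0-k)-k(\ee^f-1-f)\Big)\\
&-2a(\ee^{-f}-1+f)-a\la\hch-\hch_0,\hch_0\ra_g-(\zeta'-\zeta_0')(K^\top)\Big\}\,dA .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
The two sides of \eqref{deff} are monotone in $f$ in opposite directions, and their difference changes sign, so $f$ is well defined. We have $t\tb=1+|d\tau|_g^2$ and
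\[
\Delta_g\tau=-\la T,H_0\ra=\tb-k_0t=\ee^{-f}\tb-\ee^fkt .
\]
So the two square roots in $\rho$ are $\tb+k_0t$ and $\ee^{-f}\tb+\ee^fkt$. Their difference is $2(1-\ee^{-f})\tb$, which gives $\rho$.

Define $\vartheta_0$ and $\vartheta$ by $\ee^{2\vartheta_0}=\tb/(k_0t)$ and $\ee^{2\vartheta}=\ee^{-2f}\tb/(kt)$. Then
\[
\Delta_g\tau=|H_0|\sqrt{t\tb}\,\sinh\vartheta_0=|H|\sqrt{t\tb}\,\sinh\vartheta,
\]
and the square roots are the same expressions with $\cosh$. Hence $\rho\Delta_g\tau/(|H_0||H|)=\sinh(\vartheta-\vartheta_0)$. Since $\vartheta-\vartheta_0=-f-\frac12\log(k/k_0)$, the formula for $j$ follows from \eqref{Hform}.

Next, $\la K,T\ra+d\tau(K^\top)=-at-b\tb$. The tangential part of the Killing equation is
\[
\tfrac12\mathcal L_{K^\top}g=-a\chi_0-b\chib_0,\qquad\text{so that}\qquad \dv_gK^\top=-2a+2k_0b .
\]
Using \eqref{deff} and \eqref{rhoj}, and integrating $df(K^\top)$ by parts, we get
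\[
8\pi E(K)=\int_\Sigma\Big\{2a(1-\ee^{-f}-f)+2b\big(k_0(1+f)-\ee^fk\big)-(\zeta-\zeta_0)(K^\top)\Big\}dA .
\]
The Killing equation also gives
\[
-\int_\Sigma\dv_g(\hch-\hch_0)(K^\top)\,dA=-\int_\Sigma\la\hch-\hch_0,\,a\hch_0+b\hchb_0\ra_g\,dA .
\]
Substituting this and the Gauss equation \eqref{GC} yields \eqref{Eexact}.
\end{proof}

\section{The Physical Data}

On $\mathcal C$ the determinant condition says that $L=r\pl_r$ has $\tr\chi=2$. On the level sets $S_r$ of $r$,
\[
\zeta_A=\frac{r^2}{2U}h_{AB}\pl_rW^B-\frac12\pl_A\log U,\qquad k=\frac{V+r\na_AW^A}{Ur^2};
\]
by \eqref{Hform}, these are the formulas for $|H|$ and $\alpha_H$ in \cite[Section 3]{KWY}. Also $r^2\KK=1+\frac1{2r}\dv\dv C+O(r^{-1-\delta})$. Therefore \eqref{weak} implies that on $S_r$
\begin{equation}\label{hyp}
\begin{gathered}
h=\sigma+\frac Cr+O(r^{-1-\delta}),\qquad \zeta=-\frac{\dv C}{2r}+O(r^{-1-\delta}),\\
\KK-k=\frac{2m}{r^3}+O(r^{-3-\delta}).
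\end{gathered}
\end{equation}
Except in Theorem \ref{thmB}, we use only \eqref{hyp} and the vanishing of $\mathrm{Ric}(L,\cdot)$ on $T\mathcal C$. The latter gives the Raychaudhuri and Damour equations (see \cite{GJ}). Because $\tr\chi=2$, they take the form
\begin{equation}\label{transport}
D_LL=\kappa L,\quad \kappa=1+\tfrac12|\hch|_g^2,\qquad r\pl_r(r^2\zeta)=r^2\big(\dv_g\hch-\tfrac12d|\hch|_g^2\big).
\end{equation}

From now on $R=R_s$, and
\[
\phi=\log R,\qquad \Theta=\text{traceless part of }\ \na^2\phi-d\phi\otimes d\phi .
\]
The derivatives of $\phi$ converge as $s\to\infty$. In asymptotic formulas, $\hch$ and $\hch_0$ are regarded as endomorphisms, and $\hchb_0$ as a bilinear form.

\begin{lemma}\label{phys}
On $\Sigma_s$ we have $dA=R^2d\sigma$, $g=R^2(\sigma+O(s^{-1}))$, and
\begin{gather*}
\hch=-\frac C{2R}+O(s^{-1-\delta}),\qquad \zeta=-\frac{\dv C+C\na\phi}{2R}+O(s^{-1-\delta}),\qquad \zeta'=O(s^{-1-\delta}),\\
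R^2k=1-\Delta\phi+O(s^{-1}),\qquad R^3(\KK-k)=2m-\tfrac12C\cdot\Theta+O(s^{-\delta}).
\end{gather*}
\end{lemma}

\begin{proof}
In this proof the subscript $R$ marks quantities of $\Sigma_s$. Unmarked quantities belong to the level set $S_r$ through the given point, and $\na^g$ is its connection. The surface $\Sigma_s$ has tangent vectors $e_A=\pl_A+\phi_AL$ and null normals $L$ and $\Lb_R=\Lb+2\na^g\phi+|d\phi|_g^2L$. Insert $D_AL=\chi_A^B\pl_B-\zeta_AL$, $D_LL=\kappa L$ and $[L,\pl_A]=0$ into $D_{e_A}L$ and $D_{e_A}e_B$. This gives $\chi_R=\chi$ and
\begin{align}
\zeta_R&=\zeta+\hch\,d\phi-\tfrac12|\hch|_g^2\,d\phi,\label{zetaR}\\
\chib_R&=\chib+2(\na^g)^2\phi+|d\phi|_g^2\chi-4\,d\phi\odot(\chi\,d\phi+\zeta)+2\kappa\,d\phi\otimes d\phi,\label{chibR}
\end{align}
where $\odot$ is the symmetrized product. The trace of \eqref{chibR} is
\[
k_R=k-\Delta_g\phi+2\hch(\na^g\phi,\na^g\phi)+2\zeta(\na^g\phi)-\tfrac12|\hch|_g^2|d\phi|_g^2 .
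\]

Since $\hch=\frac12h^{-1}r\pl_rh$, the expansions of $\hch$ and $\zeta_R$ follow from \eqref{hyp}. A traceless symmetric endomorphism $S$ satisfies $\dv_{R^2\sigma}S=R^{-2}\dv(R^2S)$, which gives the bound on $\zeta'$. Using $r^2\Delta_g\phi=\Delta\phi-r^{-1}\dv(C\na\phi)+O(r^{-1-\delta})$, we find
\[
R^2k_R=1-\Delta\phi+R^{-1}\big(-2m+\tfrac12\dv\dv C+C\cdot\Theta\big)+O(s^{-1-\delta}).
\]
The metric of $\Sigma_s$ is $R^2(\sigma+C/R+O(s^{-1-\delta}))$. Hence
\begin{align*}
R^2\KK_R&=1-\Delta\phi+\tfrac12\dv\dv(C/R)+\dv(C\na\phi/R)+O(s^{-1-\delta})\\
&=1-\Delta\phi+R^{-1}\big(\tfrac12\dv\dv C+\tfrac12C\cdot\Theta\big)+O(s^{-1-\delta}).
\end{align*}
Subtracting completes the proof.
\end{proof}

For a conformal Killing field $Y$, put $a_Y=-Y(\phi)-\frac12\dv Y$.

\begin{lemma}\label{charge}
The limit
\[
8\pi Q(Y):=-\lim_{r\to\infty}\int_{S_r}\zeta(Y)\,dA-\frac1{16}\int|C|^2\dv Y
\]
exists, and it agrees with \eqref{DS} under the full expansion. Moreover,
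\begin{equation}\label{chargeR}
-\int_{\Sigma_s}\zeta'(Y)\,dA=8\pi Q(Y)+\frac18\int a_Y|C|^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We have $\mathcal L_Y\sigma=(\dv Y)\sigma$ and $C\cdot(\mathcal L_YC-(\dv Y)C)=\frac12Y|C|^2$. As $\hch$ is traceless, on $\Sigma_s$ we obtain
\begin{equation}\label{chiY}
\begin{aligned}
R^2\la\hch,\na^gY\ra_g&=-\tfrac R4\,C\cdot(\mathcal L_Y-\dv Y)(C/R)+O(s^{-\delta})\\
&=-\tfrac18Y|C|^2+\tfrac14|C|^2Y(\phi)+O(s^{-\delta}).
\end{aligned}
\end{equation}
Let $\mathcal B=\hch Y-\frac12|\hch|_g^2Y$. Contract \eqref{transport} with $Y$ and use \eqref{chiY} with $R$ constant. The result is
\[
r\pl_r\big(r^2\zeta(Y)\big)=\dv(r^2\mathcal B)+\tfrac18\dv(|C|^2Y)+O(r^{-\delta}).
\]
Integration over $S^2$ shows that the limit exists. Under the full expansion,
\[
\zeta=-\frac{\dv C}{2r}+\frac1{r^2}\Big(-N+\frac14C\dv C+\frac18\na|C|^2\Big)+O(r^{-3}),
\]
which gives \eqref{DS}.

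Now integrate the same equation against $r^{-1}dr\,d\sigma$ from $r=s$ to $r=R(x)$. The first term on the right contributes $-\int R^2\mathcal B(\phi)$. By \eqref{zetaR}, $\zeta_R(Y)=\zeta(Y)+\mathcal B(\phi)$. Hence
\[
\int_{\Sigma_s}\zeta(Y)\,dA=\int_{S_s}\zeta(Y)\,dA-\frac18\int|C|^2Y(\phi)+O(s^{-\delta}).
\]
Adding the integral of \eqref{chiY} gives \eqref{chargeR}.
\end{proof}

A change of Bondi frame is a special case of these lemmas. Let $T$ be a future unit timelike vector and $q=-\la T,\ell\ra$. Then $q^{-2}\sigma$ is round, and the level sets of $qr$ have $\Theta=0$. By Lemma \ref{phys}, \eqref{hyp} still holds after replacing
\[
(r,\sigma,\ell,C,m)\quad\text{by}\quad(qr,\ q^{-2}\sigma,\ \ell/q,\ C/q,\ q^3m).
\]
The vector $P$ is unchanged, and so is $Q(Y)$, by \eqref{chargeR}. The choice $T=P/M$ gives a rest frame.

\section{The Reference Data}

In this section $X_s=R\ell+Z$ is any family of isometric embeddings of $\Sigma_s$ with $Z=O(1)$, and $T_s$ is any bounded family of observers. We assume that $\omega^2\sigma$ has positive curvature, that is, $1-\Delta\log\omega>0$. No assumption on $P$ is needed. Put
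\begin{equation}\label{defF}
\begin{gathered}
w=-\la Z,\ell\ra,\qquad G=C+2\D w,\qquad q=-\la T_s,\ell\ra,\\
B=1-\Delta\phi+q^{-2}+|\na(\phi+\log q)|^2,\qquad F=\frac{2m-\frac12G\cdot\Theta}{B}.
\end{gathered}
\end{equation}
Each estimate below uses only finitely many derivatives of $Z$.

\begin{lemma}\label{ref}
We have $L_0=R\ell+O(1)$ and
\[
\hch_0=\frac{\D w}R+O(s^{-2}),\qquad \hchb_0=2\Theta+O(s^{-1}).
\]
For a Lorentz Killing field $K$,
\[
K^\top=Y+O(s^{-1}),\qquad a=a_Y+O(s^{-1}),\qquad b=-\tfrac12R\,Y[w]+O(1).
\]
\end{lemma}

\begin{proof}
The surface $X_s/s$ is an $O(s^{-1})$ perturbation of the section $(R/s)\ell$ of the light cone. On a section of the cone, $L_0$ is the position vector, and \eqref{chibR} gives $\hchb_0=2\Theta$. Also $\Lambda(R\ell)=\pl_Y(R\ell)+a_YR\ell$. This proves everything except the formulas for $\hch_0$ and $b$.

The outgoing null normal of $X_s$ is proportional to $\ell\circ\Psi$, where $\Psi=\mathrm{id}+O(s^{-1})$ is a diffeomorphism of $S^2$. Put $X'=X_s\circ\Psi^{-1}$ and $w'=-\la X',\ell\ra$. Since $\la\ell,\ell\circ\Psi\ra=O(s^{-2})$, we have $w'=w+O(s^{-1})$. From $\la dX',\ell\ra=0$ we get $\la X',\pl_A\ell\ra=-\pl_Aw'$. Therefore
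\[
X'=w'\pl_0-\na w'+\varrho\,\ell,\qquad \varrho=R+O(1),
\]
where $\na w'$ is viewed as a vector in $\R^3$. Differentiating gives $dX'=d\ell\circ(\varrho-\na^2w')$ modulo $\ell$. So the shape operator of the normal $\ell$ is
\begin{equation}\label{shapeop}
(\varrho-\na^2w')^{-1}=\varrho^{-1}+\varrho^{-2}\na^2w'+O(s^{-3}).
\end{equation}
Rescaling it to have trace $2$ gives $\hch_0$. Finally, $\la\Lambda X',\ell\ra=-\la X',\Lambda\ell\ra=Y[w']$ and $b=-\frac12\la K,L_0\ra$.
\end{proof}

\begin{proposition}\label{asym}
We have $f=F/R+O(s^{-1-\delta})$ and
\begin{equation}\label{jasym}
Rj=dF+F\,d(\phi+2\log q)-\tfrac12(\dv G+G\na\phi)+O(s^{-\delta}).
\end{equation}
For a Lorentz Killing field $K$,
\begin{equation}\label{Easym}
8\pi E(K)=8\pi Q(Y)+\int\Big(-2m\,Y[w]+a_Y\big(\tfrac18|G|^2-F^2\big)\Big)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas \ref{phys} and \ref{ref} and the Gauss equation,
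\begin{gather*}
R^3\big(\KK-k-\tfrac12\la\hch,\hchb_0\ra_g\big)=2m+O(s^{-\delta}),\\
R^3(k_0-k)=2m-\tfrac12G\cdot\Theta+O(s^{-\delta}).
\end{gather*}
Both $t$ and $\tau$ equal $Rq+O(1)$, and $\tb/t=(1+|d\tau|_g^2)/t^2$. So $R^2(k+\tb/t)=B+O(s^{-1})$, and \eqref{deff} gives the expansion of $f$. The Codazzi equation gives
\[
R\zeta_0=\dv\D w+(\D w)\na\phi+O(s^{-1}).
\]
Now \eqref{jasym} follows from \eqref{rhoj}.

We evaluate the terms of \eqref{Eexact}, each up to $o(1)$. The term with the factor $b$ contributes $-2\int mY[w]$. The two terms with the factor $a$ contribute $\int a_Y(-F^2+\frac12G\cdot\D w)$. Since $\zeta'$ and $\zeta_0'=\hch_0\zeta_0$ are $O(s^{-1-\delta})$, we may replace $K^\top$ by $Y$ in the last term. Its physical part is then \eqref{chargeR}. For its reference part, use \eqref{A4} and the identity $S^2=\frac12|S|^2\sigma$ for traceless symmetric $S$:
\[
\int_{\Sigma_s}\zeta_0'(Y)\,dA=\int\D w\big(\dv\D w+(\D w)\na\phi,\,Y\big)+o(1)=-\frac12\int a_Y|\D w|^2+o(1).
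\]
Finally, $\frac12G\cdot\D w+\frac18|C|^2-\frac12|\D w|^2=\frac18|G|^2$.
\end{proof}

\section{The Optimal Isometric Embedding Equation}

\subsection{The limiting equation}\label{limeq}
For an observer $T=(T^0,\vec T)$, with $q=T^0-\vec T\cdot x$, define
\[
\mathcal P\psi=\Delta\psi-2\na\log q\cdot\na\psi+\frac{2T^0}q\,\psi .
\]
If $\psi=-\la W,\ell\ra$ for a constant vector $W$, direct computation gives
\begin{equation}\label{kerP}
\D\psi=0,\qquad q\,\mathcal P\psi=-2\la T,W\ra .
\end{equation}

\begin{lemma}\label{weakform}
In the setting of Section 4, every smooth function $\psi$ satisfies
\[
-\int_{\Sigma_s}R\psi\,\dv_gj\;dA=\int\big(\tfrac12G\cdot\D\psi+2m\psi-F\,\mathcal P\psi\big)+O(s^{-\delta}).
\]
\end{lemma}

\begin{proof}
Up to $O(s^{-1})$, the left side is $\int Rj\cdot(\na\psi+\psi\na\phi)$. Insert \eqref{jasym} and integrate by parts. The terms in $G$ give $\frac12\int G\cdot(\D\psi+\psi\Theta)$. Since $1+q^{-2}+|\na\log q|^2=2T^0/q$, the terms in $F$ give $\int F(B\psi-\mathcal P\psi)$. Now use $FB=2m-\frac12G\cdot\Theta$.
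\end{proof}

For an optimal family, $(Z,T_s)$ is precompact in $C^\infty$. Every subsequential limit satisfies
\begin{equation}\label{limit}
\int\big(\tfrac12G\cdot\D\psi+2m\psi-F\,\mathcal P\psi\big)=0\qquad\text{for all }\psi,
\end{equation}
with $\phi$ replaced by $\log\omega$ in \eqref{defF}. By \eqref{kerP}, $\la P,W\ra=0$ whenever $\la T,W\ra=0$. So $P$ is a multiple of $T$. This rules out nonzero null or spacelike $P$, and for future timelike $P$ it proves $T_s\to P/M$.

In a rest frame, the fourth order equation \eqref{limit} reduces to one of second order.

\begin{lemma}\label{reduce}
Suppose that $p=0$, $T=\pl_0$, $\omega=1/\nu$ is admissible, and $(\Delta+2)\mu=2m$. Then \eqref{second} has a solution $y$, unique up to a constant. A function $w$ solves \eqref{limit} if and only if $w_{\ge2}=y_{\ge2}-c/2$. In that case
\[
G=\Cb+2\D y,\qquad F=\mu+\tfrac12\Delta y .
\]
\end{lemma}

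\begin{proof}
Here $q=1$, $\mathcal P=\Delta+2$, $\Theta=-\D\nu/\nu$ and $B=(\Delta+2)\nu/\nu$. Thus
\begin{equation}\label{Frest}
F\,(\Delta+2)\nu=2m\nu+\tfrac12G\cdot\D\nu .
\end{equation}
Put $y=w+c/2$, so that $G=\Cb+2\D y$. By \eqref{A1}, equation \eqref{limit} says that $\frac12\Delta y+\mu-F$ is a harmonic of degree one. Adding such a harmonic to $y$ changes neither $G$ nor $F$. So we may arrange that $F=\mu+\frac12\Delta y$. Equation \eqref{Frest} then becomes
\[
\big(\tfrac12(\Delta+2)\nu\,\sigma-\D\nu\big)\cdot\na^2y=2m\nu-\mu(\Delta+2)\nu+\tfrac12\Cb\cdot\D\nu .
\]
The tensor on the left equals $(\Delta\nu+\nu)\sigma-\na^2\nu$. It is divergence free, and it is positive definite because it is the cofactor of $\na^2\nu+\nu\sigma$. So this is the elliptic equation \eqref{second}. Its right side has integral zero, by $(\Delta+2)\mu=2m$ and \eqref{A1}. Hence it has a solution, unique up to a constant. All steps are reversible.
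\end{proof}

\subsection{Existence}
We use two known results. Let $\tau$ be a function such that $\bar g=g+d\tau^2$ has positive curvature. Let $\II$ be the second fundamental form of the isometric embedding of $\bar g$ in $\R^3$ \cite{Nirenberg}. The graph of $\tau$ over that embedding is an isometric embedding of $g$ in $\R^{3,1}$. The first result, from \cite[Proposition 6.2]{WY} and \cite[Section 4]{CWYnull}, is that for this graph
\begin{equation}\label{EL}
\begin{aligned}
\dv_gj={}&\big((\tr_{\bar g}\II)\,\bar g^{AB}-\II^{AB}\big)\frac{\na^g_A\na^g_B\tau}{\sqrt{1+|d\tau|_g^2}}\\
&-\dv_g\Big(\frac{|H|\cosh\vartheta\;d\tau}{\sqrt{1+|d\tau|_g^2}}+d\vartheta-\alpha_H\Big).
\end{aligned}
\end{equation}
Here $\sinh\vartheta=\Delta_g\tau/(|H|\sqrt{1+|d\tau|_g^2})$, and the indices of $\II$ are raised with $\bar g$. The second result, due to Miao-Tam-Xie \cite{MTX}, is that for $l\ge4$ the map $\bar g\mapsto\II$ is $C^1$ from positively curved $C^{l,\alpha}$ metrics to $C^{l-3,\alpha}$ tensors.

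\begin{proposition}\label{exist}
If $P$ is future timelike and $\omega$ is admissible, an optimal family exists.
\end{proposition}

\begin{proof}
Work in a rest frame, and fix a large $l$. For data $\mathsf d=(g,|H|,\alpha_H)$, define $\mathcal E(\mathsf d,\tau)$ by $\mathcal E\,d\sigma=(\dv_gj)\,dA$. This function has mean zero and is invariant under a common rescaling of the surface and $\tau$. Let $\mathsf d_*$ be the data of the cone section $\omega\ell$. By the two results above, $\mathcal E$ is a $C^1$ map from a $C^{l+1,\alpha}$ neighborhood of $(\mathsf d_*,\omega)$ to $C^{l-3,\alpha}$. Let $\mathcal L$ be its derivative in $\tau$ at $(\mathsf d_*,\omega)$.

\emph{Step 1: $\mathcal L$ has index zero.} The second line of \eqref{EL} linearizes to an elliptic operator whose leading part is a nonvanishing function times $\Delta_g^2$. In the first line, the variation of $\II$ solves the linearized Gauss and Codazzi equations. This system is elliptic because $\II$ is definite. So a $C^{l,\alpha}$ variation of $\bar g$ produces a $C^{l-2,\alpha}$ variation of $\II$. The first line therefore contributes a compact operator, and $\mathcal L$ is Fredholm of index zero. The same gain of a derivative shows that $\ker\mathcal L$ consists of smooth functions.

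\emph{Step 2: $\ker\mathcal L=\mathcal N:=\operatorname{span}\{1,\omega x^1,\omega x^2,\omega x^3\}$, and the range of $\mathcal L$ is $\mathcal N^\perp$.} Let $\eta$ be smooth. Take $\mathcal C$ to be the Minkowski light cone, so that $m=C=0$, and take $R=s\omega$. Consider the isometric embedding of $\Sigma_s$ with time function $R+\eta$. The map $\bar g\mapsto\II$ is locally Lipschitz, and an embedding is recovered from its fundamental forms by integrating linear ordinary differential equations. So after a rigid motion this embedding is $R\ell+Z$, with $Z=O(1)$ and $Z^0=\eta$. Pass to a subsequence along which $Z$ converges. Lemma \ref{weakform} gives
\[
-\int\omega\psi\,\mathcal L\eta=\int\big(\D w\cdot\D\psi-F(\Delta+2)\psi\big).
\]
Taking $\psi=x^i$, and recalling that $\mathcal E$ has mean zero, we see that $\mathcal L\eta\perp\mathcal N$. By approximation this holds for all $\eta\in C^{l+1,\alpha}$.

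If $\mathcal L\eta=0$, then $w_{\ge2}=0$ by Lemma \ref{reduce}. After subtracting a constant vector from $Z$ we have $w=0$, so that $Z=\pl_Y(\omega\ell)+a\,\omega\ell$ for some vector field $Y$ and function $a$. Since $Z$ is an infinitesimal isometric deformation,
\[
\mathcal L_Y(\omega^2\sigma)+2a\,\omega^2\sigma=0 .
\]
So $Y$ is conformal Killing and $Z=\Lambda(\omega\ell)$. It follows that $\eta\in\mathcal N$. Conversely, $\mathcal N\subset\ker\mathcal L$, because Poincar\'e motions of $\omega\ell$ have $j=0$. The statement about the range follows from Step 1.

\emph{Step 3: solving up to three parameters.} The matrix $\int\omega x^ix^j$ is positive definite. So $(\eta,\lambda)\mapsto\mathcal L\eta-\lambda\cdot x$ is an isomorphism from $\mathcal N^\perp\times\R^3$ onto the functions of mean zero. By the implicit function theorem, the equation
\[
\mathcal E(\mathsf d,\tau_0+\eta)=\lambda\cdot x
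\]
has a unique small solution $(\eta,\lambda)$, which is a $C^1$ function of $(\mathsf d,\tau_0)$ near $(\mathsf d_*,\omega)$.

Put $\omega_s=R_s/s$ and $\tau_0=-\la T,\omega_s\ell\ra$, with $\vec T$ in a small closed ball about $0$. If $\mathsf d$ is the data of the cone section $\omega_s\ell$, the solution is $(0,0)$. By Lemma \ref{phys}, the data of $\Sigma_s$, rescaled by $1/s$, differ from these by $O(s^{-1})$. For $\Sigma_s$ we therefore have $(\eta,\lambda)=O(s^{-1})$ in $C^{l+1,\alpha}\times\R^3$, uniformly in $T$. As in Step 2, we obtain isometric embeddings $X_{s,T}$ of $\Sigma_s$ such that $X_{s,T}-R_s\ell$ is bounded in $C^{l-3}$ and $(X_{s,T},T)$ satisfies $\mathcal E=\lambda\cdot x$.

\emph{Step 4: choosing the observer.} Let $\psi_i=T^i-T^0x^i$. It has the form $-\la W,\ell\ra$ with $W\perp T$. By Lemma \ref{weakform} and \eqref{kerP},
\[
-s\int\omega_s\psi_i\,(\lambda\cdot x)=\int2m\psi_i+o(1)=8\pi M\,T^i+o(1),
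\]
uniformly in $T$. The left side is continuous in $\vec T$. By Brouwer's theorem, for large $s$ it vanishes for $i=1,2,3$ at some $T_s$, and necessarily $T_s\to\pl_0$. The matrix $\int\omega_s\psi_ix^j$ is invertible, so $\lambda=0$ at $T_s$. Thus $(X_{s,T_s},T_s)$ solves the optimal isometric embedding equation.

The solution is smooth by elliptic regularity applied to \eqref{EL}, together with the fact that $\II\in C^{l-2,\alpha}$ when $\bar g\in C^{l,\alpha}$ \cite{Nirenberg}. Repeating Step 3 with larger $l$, and using local uniqueness, gives $X_{s,T_s}=R_s\ell+O(1)$ in every $C^l$ norm.
\end{proof}

\section{Limit of Quasi-local Angular Momentum}

\begin{proof}[Proof of Theorem \ref{thmC}]
Existence is Proposition \ref{exist}, and $T_s\to P/M$ was shown in Section \ref{limeq}. For a normalized family, Lemma \ref{reduce} shows that $y_{\ge2}-c/2$ is the only subsequential limit of $w$, so $w$ converges to it. Since $a_Y\to Y[\nu]/\nu$, formula \eqref{Easym} gives \eqref{mainC}. Without the normalization, $w$ changes by bounded harmonics of degree at most one. If $Y$ is a rotation, they do not contribute to $\int mY[w]$, because $p=0$.
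\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Seen from a rest frame, the level sets of $r$ have a shape for which $\omega^2\sigma$ is round and $\nu>0$ has degree at most one. Such a shape is admissible, so optimal families exist.

We compute in the given frame, where $\omega=1$ and $T=P/M$. Then $\Theta=0$, $q=T^0(1-\xi)$ and $B=2T^0/q$. Hence
\[
F=(1-\xi)m,\qquad F\,\mathcal P\psi=m\big((1-\xi)\Delta\psi+2\na\xi\cdot\na\psi+2\psi\big).
\]
Let $w$ be a subsequential limit for a normalized family, and put $y=w+c/2$. By \eqref{A1}, equation \eqref{limit} reads
\[
\tfrac12\Delta(\Delta+2)y=\Delta m-\Delta(\xi m)-2\dv(m\na\xi).
\]
By \eqref{A2} and $\Delta n=m-e$,
\[
\Delta(\xi m)+2\dv(m\na\xi)=\Delta(\Delta+2)(\xi n)-6e\xi .
\]
The degree one part of $m$ is $3e\xi$, so $\Delta m+6e\xi=\Delta m_{\ge2}$. Thus $y$ is the function in the statement, and $w$ converges. Substituting into \eqref{Easym}, with $a_Y=-\frac12\dv Y$, gives \eqref{mainA}.

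A rotation $Y$ has $\dv Y=0$, is skew-adjoint, and commutes with $\Delta$. Therefore $\int m\,Y((\Delta+2)^{-1}m_{\ge2})=0$, and \eqref{rotA} follows.
\end{proof}

\section{Limit of Quasi-local Center-of-Mass Integral}

This section proves Theorem \ref{thmB}. Fix $i$ and write $z=x^i$, $Y=\na z$, and $\tilde\psi=(\Delta+2)\psi$. Let $y$ be as in Theorem \ref{thmA}, and let $w=y-c/2$, $G=\Cb+2\D y$ and $F=(1-\xi)m$ denote the limiting values.

The remainder $Z=X_r-r\ell$ satisfies $\la\pl_A\ell,\pl_BZ\ra+\la\pl_B\ell,\pl_AZ\ra=C_{AB}+O(r^{-1})$. One solution of the limiting equation with $-\la Z,\ell\ra=w$ is
\begin{equation}\label{Zstar}
Z^0=w-\tfrac14\Delta c,\qquad Z^j=\tfrac12\na c\cdot\na x^j+\tfrac12\{x^j,\cb\}-\tfrac14x^j\Delta c .
\end{equation}
Its spatial part is the one used in \cite[Section 4]{KWY}. As in Step 2 of Proposition \ref{exist}, two such solutions differ by a term $\Lambda\ell$. So a Lorentz transformation $I+O(r^{-1})$ makes $Z$ converge to \eqref{Zstar}. We now translate by $-r\pl_0$ and apply \eqref{Eexact} to $K_i$.

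\begin{lemma}\label{boostdata}
Along $X_r-r\pl_0$ we have $K_i^\top=O(r^{-1})$, $a=z/2+o(1)$, and
\[
2b=r^2z+\frac r2\big(Y[c]+\{z,\cb\}-z\tilde y\big)+o(r),\qquad r\hchb_0=\D\big(w-\tfrac12\Delta c\big)+o(1).
\]
\end{lemma}

\begin{proof}
Here $K_i=(rz+Z^i)\pl_0+Z^0\pl_i$ and $r\Lb_0=(1,-x)+O(r^{-1})$, which gives the first two claims. In \eqref{shapeop} we have $\varrho=r+Z^0-w+o(1)=r-\frac14\Delta c+o(1)$. Hence $L_0=(r-\frac12\Delta y+o(1))\,\ell\circ\Psi$, and
\[
2b=\big(r-\tfrac12\Delta y\big)(rz+Z^i-zZ^0)+o(r).
\]
Substituting \eqref{Zstar} gives $b$. The traceless Hessian of the time coordinate is the time component of $\frac12(\hch_0\Lb_0+\hchb_0L_0)$. Thus $\D Z^0=\frac12(\D w+r\hchb_0)+o(1)$, which is the last claim.
\end{proof}

Under the full expansion, \cite[Section 2.1 and Appendix A]{KWY} give the $r^{-4}$ coefficients of $\KK$ and $k$ as
\begin{align*}
\KK^{(-4)}&=-\tfrac14\dv(C\dv C)-\tfrac1{16}\Delta|C|^2,\\
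k^{(-4)}&=\dv N+\tfrac14|\dv C|^2+\tfrac18|C|^2-\tfrac12\dv(C\dv C)-\tfrac1{16}\Delta|C|^2 .
\end{align*}
By \eqref{DS},
\[
\int z\big(\KK^{(-4)}-k^{(-4)}\big)=8\pi Q(Y)-\frac14\int z|\dv C|^2 .
\]
The last term of \eqref{Eexact} is now $o(1)$. In the others we use Lemma \ref{boostdata}, together with $rf\to F$, $r^3(k_0-k)\to2m$ and $r^2k\to1$. We obtain
\begin{multline}\label{comraw}
8\pi\big(E(K_i)-rp^i-Q(Y)\big)\to\int m\big(Y[c]+\{z,\cb\}\big)\\
+\int z\big(2mF-F^2-m\tilde y\big)+\frac14\int zI,
\end{multline}
where $I=G\cdot\D w+C\cdot\D(w-\frac12\Delta c)-|\dv C|^2$. Expanding $I$ with \eqref{A1} gives
\begin{align*}
I={}&2\Cb\cdot\D y+2|\D y|^2-|\dv\Cb|^2\\
&-\Big(\tfrac12\D c\cdot\D(\Delta+1)c+\tfrac14|\na\tilde c|^2\Big)-\tfrac12\Big(\Cb\cdot\D\tilde c+\{\tilde c,\tilde{\cb}\}\Big).
\end{align*}
By \eqref{A3}, both brackets integrate to zero against $z$:
\begin{gather*}
\int z\Big(\tfrac12\D c\cdot\D(\Delta+1)c+\tfrac14|\na\tilde c|^2\Big)=\frac14\int z\big(\tfrac12\Delta(\tilde c^{\,2})+\tilde c^{\,2}\big)=0,\\
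\int z\Big(\Cb\cdot\D\tilde c+\{\tilde c,\tilde{\cb}\}\Big)=\int\{z\tilde c,\tilde{\cb}\}=0 .
\end{gather*}
Applying \eqref{A3} to the remaining terms gives
\[
\int zI=\int\big(2\tilde y\{z,\cb\}+z\tilde y^2-z|\dv\Cb|^2\big).
\]
Put $\Gamma=m-\frac12\tilde y$. Since $m-F=\xi m$, the right side of \eqref{comraw} equals
\[
\int\Big(mY[c]+(2m-\Gamma)\{z,\cb\}-\tfrac14z|\dv\Cb|^2+z(\Gamma^2-\xi^2m^2)\Big).
\]
Comparing with \eqref{CKWY}, it remains to identify $\Gamma$. The function $(\Delta+2)(\xi n)=\xi(m-e)+2\na\xi\cdot\na n$ has mean $-e|v|^2$ and no harmonics of degree one. Hence
\[
\tfrac12\tilde y=m-e-3e\xi-\big(\xi(m-e)+2\na\xi\cdot\na n+e|v|^2\big),
\]
which gives the stated $\Gamma$. This proves Theorem \ref{thmB}. If $p=0$, then $\xi=0$ and $\Gamma=e$, so the new integral vanishes. \qed

\section{Examples and Dependence on the Spheres}

This section proves Theorem \ref{thmD}. We work in a rest frame, and $Y$ is a rotation. By Theorem \ref{thmC},
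\begin{equation}\label{Jnu}
8\pi\big(J_\nu(Y)-J_{\rm KWY}(Y)\big)=\int\Big(2Y(m)\,y+\frac{Y(\nu)}\nu\,\Phi\Big),\qquad \Phi=\tfrac18|G|^2-F^2 .
\end{equation}
Write $m=M+\Delta(\Delta+2)\eta$ with $\eta=\eta_{\ge2}$, and take $\mu=M+2\Delta\eta$. For the round shape $\nu=1-\xi$, where now $\xi=\beta\cdot x$, equation \eqref{second} is $\Delta y=\Delta\mu-2m\xi$. By \eqref{A2},
\begin{equation}\label{round}
y=M\xi+2\nu\Delta\eta+4\na\xi\cdot\na\eta,\qquad F=m\nu .
\end{equation}
If $m$ is constant and $\cb=0$, as in the Kerr spacetime, then $G=0$. In that case \eqref{Jnu} shows that all Bondi frames give the same angular momentum.

\subsection{A Robinson-Trautman cut}
Let $Y$ be the rotation about the axis $\beta$, so that $Y(\xi)=0$, and let $\Delta n=m-M$. Then $\int Y(m)y=\int Y(n)\Delta y$ and $\int Y(n)\Delta\mu=0$. So \eqref{Jnu} becomes
\begin{equation}\label{axis}
J_{1-\beta\cdot x}(Y)=J_{\rm KWY}(Y)-\frac1{2\pi}\int m\,(\beta\cdot x)\,Y(n).
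\end{equation}

For every smooth metric $\gamma$ on $S^2$ and every $M_0>0$, there is a vacuum Robinson-Trautman spacetime whose initial null hypersurface has the metric $\varrho^2\gamma$ \cite{Chrusciel}. On the level sets of $\varrho$ we have $\hch=0$, $\zeta=0$ and $\KK-k=2M_0/\varrho^3$. By \eqref{zetaR} and \eqref{chibR}, the same formulas hold on every cross section. Given $m>0$, take $\gamma=(m/M_0)^{2/3}\sigma$ and $r=(m/M_0)^{1/3}\varrho$. Then \eqref{hyp} holds with mass aspect $m$. Moreover $C=0$ and $Q=0$ in every Bondi frame, so $J_{\rm KWY}=0$ in every Bondi frame.

With lower indices for the components of $x$, and $\varepsilon\neq0$ small, choose
\[
m=M+\varepsilon(x_1^2-x_2^2+2x_1x_2x_3),\qquad Y=x_1\pl_2-x_2\pl_1,\qquad \beta=(0,0,\beta_3).
\]
Then $p=0$ and $Y(n)=\varepsilon\big(\frac23x_1x_2-\frac16x_3(x_1^2-x_2^2)\big)$. We have $\int x_1^2x_2^2x_3^2=\frac{4\pi}{105}$ and $\int x_3^2(x_1^2-x_2^2)^2=\frac{16\pi}{105}$. Formula \eqref{axis} gives
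\[
J_{1-\beta_3x_3}(Y)=-\frac{4}{315}\,\beta_3\,\varepsilon^2 .
\]
This proves Theorem \ref{thmD}(a).

\subsection{Varying the shape}
We differentiate \eqref{Jnu} at a round shape $\nu=1-\beta\cdot x$ in the direction $\psi$. Admissibility is an open condition, so this is allowed. Put $\mathcal A=\frac12G\cdot\D-F\Delta$, and denote derivatives by dots. From \eqref{Frest}, $G=\Cb+2\D y$ and $F=\mu+\frac12\Delta y$, we get
\begin{gather}
\Delta\dot y=\mathcal A\psi+2(m-F)\psi,\label{ydot}\\
8\pi\dot J=\int\Big(2Y(m)\,\dot y-\frac\psi\nu\,Y(\Phi)+\frac{Y(\nu)}\nu\,\mathcal A\dot y\Big).\label{Jdot}
\end{gather}

\begin{lemma}\label{rigid}
If $\dot J=0$ for all $\psi$, all rotations $Y$ and all $|\beta|<1$, then $m=M$ and $\cb=0$.
\end{lemma}

\begin{proof}
Fix $x_0\in S^2$ and normal coordinates $z=(z_1,z_2)$ centered there. Choose $Y$ with $Y(x_0)=\pl/\pl z_1$. Let $\beta=(1-\frac12\lambda^{-2})x_0$, with $\lambda\to\infty$. By \eqref{round}, the quantities $G,F,\Phi$ are polynomials in $\beta$ with smooth coefficients, so they stay bounded with all derivatives.

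At $\beta=x_0$ and $x=x_0$, the quantities $\nu,\na\nu,\D\nu,\na\xi,\na^3\xi$ vanish and $\na^2\xi=-\sigma$. So \eqref{round} gives $F=0$ and $G=G_*$ there, where
\[
G_*=(\Cb-16\,\D\eta)(x_0).
\]
Let $\mathcal A_0=\frac12G_*^{AB}\pl_A\pl_B$, and let $\Delta_0$ be the flat Laplacian. For $\varphi\in C_c^\infty(\R^2)$ take
\[
\psi(z)=(\Delta_0\varphi)(\lambda z),\qquad y_1(z)=(\mathcal A_0\varphi)(\lambda z).
\]
These functions are supported where $|z|=O(\lambda^{-1})$. In that region $\nu=\frac12(\lambda^{-2}+|z|^2)+O(\lambda^{-4})$, and the coefficients of $\mathcal A-\mathcal A_0$ are $O(\lambda^{-1})$. By \eqref{ydot}, $\Delta(\dot y-y_1)$ is pointwise $O(\lambda)$ and is supported in the same region. It is therefore bounded in $L^2$, and $\dot y-y_1$ is bounded in $H^2$ modulo constants.

We have $|\na\nu|/\nu\le\mathrm{const}\cdot(\lambda^{-1}+\operatorname{dist}(\cdot,x_0))^{-1}$, so $\|Y(\nu)/\nu\|_{L^2}=O(\sqrt{\log\lambda})$. The first two terms of \eqref{Jdot} are $O(1)$. Rescaling the third, we find
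\[
8\pi\dot J=\lambda\int_{\R^2}\pl_1\log(1+|z|^2)\;\mathcal A_0^2\varphi\;dz+O(\sqrt{\log\lambda}).
\]
As $\varphi$ is arbitrary, $\mathcal A_0^2\,\pl_1\log(1+|z|^2)=0$. Applying $\Delta_0$ gives $\mathcal A_0^2\,\pl_1(1+|z|^2)^{-2}=0$. The Fourier transform of $(1+|z|^2)^{-2}$ is continuous and nonzero at the origin. So the symbol of $\mathcal A_0$ vanishes, that is, $G_*=0$.

Since $x_0$ is arbitrary, $\Cb=16\,\D\eta$ on $S^2$. These two tensors are orthogonal in $L^2$, so both vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}\textup{(b)}]
Suppose that $J_\nu$ is constant near $\nu=1$. Then $\dot J=0$ for all $\psi$, all $Y$ and all small $\beta$. By \eqref{round}, \eqref{ydot} and \eqref{Jdot}, $\dot J$ is real analytic in $\beta$ on the open unit ball. So it vanishes on the whole ball, and Lemma \ref{rigid} gives $m=M$ and $\cb=0$.

In this case $G=0$, $F=M\nu$, $\Phi=-M^2\nu^2$ and $\mathcal A=-M\nu\Delta$. Formulas \eqref{ydot} and \eqref{Jdot} reduce to
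\[
8\pi\dot J=M^2\int\nu\,Y(\nu)\,(\Delta+2)\psi .
\]
For $\nu=1-\beta_1x_1$, $\psi=x_1x_2$ and $Y=x_1\pl_2-x_2\pl_1$, this gives $\dot J=\frac2{15}M^2\beta_1^2$. That is nonzero for $\beta_1\ne0$, a contradiction.
\end{proof}

A spherically symmetric light cone of the Schwarzschild spacetime has $m=M$, $C=0$ and $Q=0$. Along its cross sections $r=s/(1-\beta_1x_1+\varepsilon x_1x_2)$, with $0<|\beta_1|<1$ fixed, the last computation shows that the angular momentum about the $x_3$-axis tends to
\[
\tfrac2{15}M^2\beta_1^2\,\varepsilon+O(\varepsilon^2).
\]

\appendix
\section{Identities on $S^2$}

Write $\tilde\psi=(\Delta+2)\psi$. The following identities are standard; see \cite{KWY}.
\begin{equation}\label{A1}
\begin{gathered}
\dv\D\psi=\tfrac12\na\tilde\psi,\qquad (\dv\Cb)_A=\tfrac12\epsilon_{AB}\na^B\tilde{\cb},\\
\int\D\psi\cdot\D\varphi=\frac12\int(\Delta\psi)\,\tilde\varphi,\qquad \int\Cb\cdot\D\psi=0 .
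\end{gathered}
\end{equation}
Identity \eqref{A4} below also appears in \cite[Sections 6 and 7]{KWY}. We include its proof for convenience.

\begin{lemma}
Let $z$ be a harmonic of degree one and $Y$ a conformal Killing field. Then
\begin{gather}
\begin{gathered}
\Delta(\Delta+2)(z\psi)=\Delta(z\Delta\psi)+2\dv(\Delta\psi\,\na z),\\
\Delta(z\Delta\psi-2\na z\cdot\na\psi)=z\,\Delta(\Delta+2)\psi,
\end{gathered}\label{A2}\\
\int z\,\D\psi\cdot\D\varphi=\frac12\int z\,\tilde\psi\tilde\varphi,\qquad \int z\,\Cb\cdot\D\psi=\int\psi\{z,\tilde{\cb}\}=\int\tilde\psi\{z,\cb\},\label{A3}\\
\int\D\psi(\dv\D\psi,Y)=\frac14\int|\D\psi|^2\dv Y .\label{A4}
\end{gather}
\end{lemma}

\begin{proof}
Since $\na^2z=-z\sigma$, Bochner's formula gives
\[
\Delta(\na z\cdot\na\psi)=\na z\cdot\na\Delta\psi-2z\Delta\psi=\dv(\Delta\psi\,\na z).
\]
Both identities in \eqref{A2} follow.

Integration by parts gives $\int\Delta\psi\,\na z\cdot\na\psi=0$ and $\int z|\na\psi|^2=-\int z(\psi\Delta\psi+\psi^2)$. Integrating Bochner's formula against $z$ then yields
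\[
\int z|\D\psi|^2=\int z\big(\tfrac12(\Delta\psi)^2-2|\na\psi|^2\big)=\frac12\int z\,\tilde\psi^2 .
\]
Polarization gives the first identity in \eqref{A3}. For the second, $\int\Cb\cdot\D(z\psi)=0$ implies
\[
\int z\,\Cb\cdot\D\psi=-2\int\Cb(\na z,\na\psi)=2\int\psi\,\dv\Cb\cdot\na z=\int\psi\{z,\tilde{\cb}\}.
\]
The operator $\{z,\cdot\}$ is a rotation, so it commutes with $\Delta$.

Finally, $\D\psi\cdot\na Y=0$. Hence the left side of \eqref{A4} equals
\[
-\frac14\int\tilde\psi\,Y(\tilde\psi)=\frac18\int\tilde\psi^2\dv Y .
\]
Since $\dv Y$ has degree one, \eqref{A3} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} G. Boschetti and M. Campiglia, \emph{An asymptotic proof of the classical log soft graviton theorem}, arXiv:2603.09844.

\bibitem{CKWWY} P.-N. Chen, J. Keller, M.-T. Wang, Y.-K. Wang, and S.-T. Yau, \emph{Evolution of angular momentum and center of mass at null infinity}, Comm. Math. Phys. 386 (2021), 551--588.

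\bibitem{CPWWWY} P.-N. Chen, D. E. Paraizo, R. M. Wald, M.-T. Wang, Y.-K. Wang, and S.-T. Yau, \emph{Cross-section continuity of definitions of angular momentum}, arXiv:2207.04590.

\bibitem{CWWY} P.-N. Chen, M.-T. Wang, Y.-K. Wang, and S.-T. Yau, \emph{Supertranslation invariance of angular momentum}, arXiv:2102.03235.

\bibitem{CWWYdn} P.-N. Chen, M.-T. Wang, Y.-K. Wang, and S.-T. Yau, \emph{Supertranslation invariance of angular momentum at null infinity in double null gauge}, arXiv:2204.03182.

\bibitem{CWYnull} P.-N. Chen, M.-T. Wang, and S.-T. Yau, \emph{Evaluating quasilocal energy and solving optimal embedding equation at null infinity}, Comm. Math. Phys. 308 (2011), 845--863.

\bibitem{CWY} P.-N. Chen, M.-T. Wang, and S.-T. Yau, \emph{Conserved quantities in general relativity: from the quasi-local level to spatial infinity}, Comm. Math. Phys. 338 (2015), 31--80.

\bibitem{Chrusciel} P. T. Chru\'sciel, \emph{Semi-global existence and convergence of solutions of the Robinson-Trautman (2-dimensional Calabi) equation}, Comm. Math. Phys. 137 (1991), 289--313.

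\bibitem{CMS} P. T. Chru\'sciel, M. A. H. MacCallum, and D. B. Singleton, \emph{Gravitational waves in general relativity XIV. Bondi expansions and the `polyhomogeneity' of $\mathcal I$}, Philos. Trans. Roy. Soc. London Ser. A 350 (1995), 113--141.

\bibitem{DS} T. Dray and M. Streubel, \emph{Angular momentum at null infinity}, Classical Quantum Gravity 1 (1984), 15--26.

\bibitem{GJ} E. Gourgoulhon and J. L. Jaramillo, \emph{A 3+1 perspective on null hypersurfaces and isolated horizons}, Phys. Rep. 423 (2006), 159--294.

\bibitem{KWY} J. Keller, Y.-K. Wang, and S.-T. Yau, \emph{Evaluating quasi-local angular momentum and center-of-mass at null infinity}, Adv. Theor. Math. Phys. 24 (2020), 1423--1473; arXiv:1811.02383.

\bibitem{Lau} S. R. Lau, \emph{Light-cone reference for total gravitational energy}, Phys. Rev. D 60 (1999), 104034.

\bibitem{MTX} P. Miao, L.-F. Tam, and N. Xie, \emph{Critical points of Wang-Yau quasi-local energy}, Ann. Henri Poincar\'e 12 (2011), 987--1017.

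\bibitem{Nirenberg} L. Nirenberg, \emph{The Weyl and Minkowski problems in differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953), 337--394.

\bibitem{WY} M.-T. Wang and S.-T. Yau, \emph{Isometric embeddings into the Minkowski space and new quasi-local mass}, Comm. Math. Phys. 288 (2009), 919--942.

\end{thebibliography}

\end{document}
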